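\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Cones, symmetric powers and motivic zeta functions]{Cones, symmetric powers and irrationality of motivic zeta functions}
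\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Shein. The first says that, in characteristic zero, symmetric powers preserve $\mathbb{L}$-rational singularities. The second says that the Kapranov zeta function of a smooth complex projective variety of dimension at least two is irrational if the variety has a nonzero pluricanonical form or a nonzero holomorphic form of positive even degree. For the first, we observe that the vertex of any rational cone is an $\mathbb{L}$-rational singularity. For the second, we attach to the symmetric powers a sequence of polynomials whose coefficients stabilize while their degrees grow. The method also applies to forms of odd degree at least three.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic zero. Varieties are reduced, separated and of finite type, and fibers are given their reduced structure. We write $\kk(x)$ for the residue field at a point $x$, and $\kappa$ for the Kodaira dimension. A \textit{resolution} is a proper birational morphism from a smooth variety.

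For a variety $S$, let $K_0(\cV_S)$ be the Grothendieck ring of $S$-varieties. It is generated by their classes $[W]$, subject to $[W]=[W']+[W\setminus W']$ for $W'\subset W$ closed, and multiplication comes from the fiber product. The class of the affine line is $\LL$, and the sign $\equiv$ means congruence modulo $\LL$. Larsen and Lunts related such congruences to birational geometry. We need their result in the following form.

\begin{theorem}[{\cite[Theorem 2.3, Proposition 2.7]{LL1}}]\label{thm:LL}\leavevmode
\begin{itemize}
\item[(a)] A smooth projective rational $K$-variety $Y$ satisfies $[Y]\equiv1$.\footnote{The argument is written over $\CC$ in \cite{LL1}. It only requires weak factorization, which is available over $K$ by \cite[Theorem 0.3.1]{AKMW}.}
\item[(b)] Let $P$ be a birational invariant of smooth connected complex projective varieties with values in an abelian group $G$. Suppose that $P(Y\times Y')=P(Y)P(Y')$ and $P(\PP^1)=1$. Then $[Y]\mapsto[P(Y)]$ extends to a ring homomorphism $K_0(\cV_\CC)\to\ZZ[G]$, which sends $\LL$ to $0$.
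\end{itemize}
\end{theorem}

The symmetric powers $\Sym^n(X)=X^n/S_n$ of a quasi-projective variety $X$ are the coefficients of its \textit{motivic zeta function}
\[
Z(X,t)=\sum_{n\ge0}[\Sym^n(X)]\,t^n\in K_0(\cV_K)[[t]].
\]
As in \cite[Definition 2.3]{LL2}, this series is \textit{pointwise rational} if its image under every homomorphism from $K_0(\cV_K)$ to a field is a rational function.

Kapranov \cite{Ka} introduced $Z(X,t)$, proved that it is rational for curves with a rational point, and raised the question of rationality in higher dimension. Larsen and Lunts found the first counterexamples \cite{LL1}, and then showed that a complex surface has rational zeta function exactly when its Kodaira dimension is negative \cite{LL2}. Our main goal is a simpler proof of the following extension, due to Shein.

\begin{theorem}[{\cite[Theorem 1.2]{Sh}}]\label{thm:main}
Let $X$ be a smooth connected complex projective variety with $d=\dim X\ge2$. The series $Z(X,t)$ fails to be pointwise rational in each of the following cases:
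\begin{itemize}
\item[(a)] $\kappa(X)\ge0$;
\item[(b)] $H^0(X,\Omega^{2i}_X)\ne0$ for some $i>0$.
\end{itemize}
\end{theorem}

Burke \cite{Bu} independently proved the analogue of (a) in the Grothendieck ring graded by dimension.

Theorem \ref{thm:LL}(b) supplies many homomorphisms out of the Grothendieck ring, or \textit{motivic measures}. To evaluate them on the singular variety $\Sym^n(X)$, one wants its class to be congruent to that of a resolution. Larsen and Lunts asked whether this is so \cite[Question 6.7]{LL2}. After partial results of Esser and Scavia \cite{ES}, Shein settled the question by proving a local statement (see Definition \ref{def:Lrat}), which we also reprove in full.

\begin{theorem}[{\cite[Theorem 1.4]{Sh}}]\label{thm:sym}
If a quasi-projective $K$-variety $X$ has $\LL$-rational singularities, then so does $\Sym^n(X)$ for every $n\ge1$.
\end{theorem}

This theorem is also an input to Ershov's examples of Fano varieties with irrational zeta function \cite{Er}.

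In \cite{Sh}, the case $X=\Aff^d$ is proved by induction on $n$, using the stratification by partitions and a global computation on $\Sym^n(\PP^d)$. Luna's lemma then gives the smooth case. In Section \ref{sec:sing} we replace these steps by one observation: \textit{the vertex of a rational cone is an $\LL$-rational singularity} (Proposition \ref{prop:cone}). It applies directly to every point of a symmetric power of a smooth variety. To pass to singular $X$ we keep Shein's idea of relative symmetric powers, which we need only over a finite base.

In Section \ref{sec:irr} we prove Theorem \ref{thm:main}. The plan of comparing low and high degree terms of a polynomial invariant comes from \cite{LL2}, as it does in \cite{Sh}. We use a different invariant,
\[
P_r(Y)=\sum_{j\ge0}h^0\bigl(Y,\Lambda^j((\Omega^1_Y)^{\oplus r})\bigr)s^j .
\]
For $r=1$ it is the invariant of \cite{LL1}. For larger $r$ it detects plurigenera without Adams operations or special $\lambda$-rings. Its coefficients are dimensions of actual vector spaces, and a restriction map shows that they stabilize along the symmetric powers. As a result, the periodicity theorem for rational series in \cite[Section 2]{LL2} can be replaced by the first step of its proof. The growth of the degrees comes from a classical computation in local coordinates, which we include, so the extension theorem of \cite{GKKP} is not needed.

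Thus the substantial results we rely on are resolution of singularities, weak factorization and the Bia{\l}ynicki-Birula decomposition. In Section \ref{sec:app} we show that the method gives a little more. In particular, the parity condition in Theorem \ref{thm:main}(b) can be dropped for forms of degree at least two.

\section{Singularities of cones and symmetric powers}\label{sec:sing}

\begin{definition}[{\cite[Definition 4.2.4]{NS}, \cite[Definition 2.7]{ES}}]\label{def:Lrat}
A proper morphism $f\colon V'\to V$ has \textit{$\LL$-rational fibers} if $[f^{-1}(v)]\equiv1$ in $K_0(\cV_{\kk(v)})$ for all points $v$ of the scheme $V$. A variety $V$ is \textit{$\LL$-rational at $v$} if this congruence holds at $v$ for a resolution $f$ of $V$. It has \textit{$\LL$-rational singularities} if it is $\LL$-rational at every point.
\end{definition}

We use two standard facts about these notions.

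\begin{itemize}
\item[(F1)] Modulo $\LL$, the class of the fiber of a resolution over $v$ is independent of the resolution. This follows from weak factorization, because a blow-up with smooth center replaces a closed subset of the fiber by a projective bundle over it; see \cite[after Definition 4.2.4]{NS}. Resolutions pull back along \'etale maps. Hence, if $\varphi\colon V'\to V$ is \'etale at a $K$-point $v'$, then $V'$ is $\LL$-rational at $v'$ if and only if $V$ is $\LL$-rational at $\varphi(v')$.

\item[(F2)] If $V'\to V$ has $\LL$-rational fibers, then $[V']\equiv[V]$ in $K_0(\cV_K)$, by spreading out and noetherian induction \cite[Lemma 4.2.5]{NS}. Such morphisms are stable under base change and composition \cite[Lemma 2.9]{ES}.
\end{itemize}

We also recall the Bia{\l}ynicki-Birula decomposition \cite{BB}, extended to arbitrary fields by Hesselink \cite{He}; see \cite[Section 3]{Br} for this formulation. Let $\Gm$ act on a smooth connected projective $K$-variety $Y$. The connected components $F_i$ of the fixed locus are smooth. Let $a_i^+$ and $a_i^-$ be the numbers of positive and negative weights on the tangent spaces of $Y$ along $F_i$, so that $\dim Y=\dim F_i+a_i^++a_i^-$. Each of the two families
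\[
Y_i^+=\{y:\lim_{\tau\to0}\tau y\in F_i\},\qquad
Y_i^-=\{y:\lim_{\tau\to\infty}\tau y\in F_i\}
\]
partitions $Y$ into locally closed subvarieties, and $Y_i^\pm\to F_i$ is a Zariski locally trivial fibration with fiber $\Aff^{a_i^\pm}$. In particular,
\begin{equation}\label{eq:BB}
\dim Y_i^+=\dim Y-a_i^-,\qquad [Y_i^-]=\LL^{a_i^-}[F_i].
\end{equation}

By a \textit{cone} we mean $C=\Spec R$, where $R=\bigoplus_{j\ge0}R_j$ is a finitely generated graded domain with $R_0=K$. Its \textit{vertex} $o$ is the $K$-point defined by $R_{>0}$. In the next proof, the description of the fiber over $o$ is the familiar description of the core of a semiprojective variety (cf.\ \cite[Section 1.2]{HR}).

\begin{proposition}\label{prop:cone}
A cone which is rational over $K$ is $\LL$-rational at its vertex.
\end{proposition}

\begin{proof}
The grading defines an action of $\Gm$ on $C$. It extends to the compactification $\overline C=\Proj R[z]$, where $z$ has degree one and is fixed by the action. Choose an equivariant projective resolution $\pi\colon Y\to\overline C$ \cite[Theorem 3.36, Proposition 3.9.1]{Ko}, and put $E=\pi^{-1}(o)$. We will show that $[E]\equiv[Y]$.

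The only fixed point in $C$ is $o$. So $E$ and $\pi^{-1}(C)$ meet the fixed locus of $Y$ in the same set, which is therefore open and closed in that locus. Thus each $F_i$ lies in $E$ or is disjoint from $E$.

Next, $o$ is the only geometric point $c\in\overline C$ with $\lim_{\tau\to\infty}\tau c=o$. Indeed, such a point lies in the invariant open set $C$. For $f\in R_j$ with $j>0$, the function $f(\tau c)=\tau^jf(c)$ has a finite limit only if $f(c)=0$. It follows that
\[
Y\setminus E=\bigsqcup_{F_i\not\subset E}Y_i^- .
\]

If $a_i^-=0$, then $Y_i^+$ is dense by \eqref{eq:BB}, so it meets $\pi^{-1}(C)$. Every point of $C$ tends to $o$ as $\tau\to0$, and hence $F_i\subset E$. Therefore all the pieces of $Y\setminus E$ have $a_i^->0$, and \eqref{eq:BB} gives $[E]\equiv[Y]$. Finally, $[Y]\equiv1$ by Theorem \ref{thm:LL}(a).
\end{proof}

\begin{notation}\label{not:cycle}
Let $y$ be a point of $\Sym^n(X)$, with $X$ quasi-projective. Symmetric powers commute with extension of the ground field, and resolutions remain resolutions. So, to compute a fiber over $y$, we may replace $K$ by $\kk(y)$ and assume that $y$ is a $K$-point. Then $y$ is an effective zero-cycle $\sum m_ix_i$, where the $x_i\in X$ are distinct closed points and $\sum m_i[\kk(x_i):K]=n$. Put $K_i=\kk(x_i)$, and let $S=\bigsqcup\Spec K_i\subset X$ be the support of $y$.

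A quasi-projective $S$-variety $W$ is a disjoint union of $K_i$-varieties $W_i$. Let $W^{(y)}$ be the fiber of $\Sym^n(W)\to\Sym^n(S)$ over $y$. It is open and closed in $\Sym^n(W)$, since $\Sym^n(S)$ is finite. In terms of Weil restrictions,
\begin{equation}\label{eq:Weil}
W^{(y)}\cong\prod_i\Res_{K_i/K}\Sym^{m_i}(W_i),
\end{equation}
where $\Sym^{m_i}(W_i)$ is formed over $K_i$. Indeed, over $\overline K$ both sides are the product of the varieties $\Sym^{m_i}(W_i\times_{K_i}\overline K)$, taken over all $i$ and all $K$-embeddings $K_i\to\overline K$, with the same Galois action.
\end{notation}

Part (a) of the following lemma is due to Totaro (see \cite[Lemma 4.4]{Go}), and part (b) to Mattuck \cite{Ma}.

\begin{lemma}\label{lem:Totaro}\leavevmode
\begin{itemize}
\item[(a)] For quasi-projective $X$, the map $\Sym^n(X\times\Aff^1)\to\Sym^n(X)$ is a trivial $\Aff^n$-fibration over each piece of a finite partition of $\Sym^n(X)$ into locally closed subvarieties.
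\item[(b)] The varieties $\Sym^n(\Aff^d)$ are rational over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Sym^m(\Aff^1)\cong\Aff^m$, formula \eqref{eq:Weil} shows that the fiber over any point $y$ is $(\Aff^1_S)^{(y)}\cong\Aff^n_{\kk(y)}$. Spreading out gives (a). In particular, $\Sym^n(\Aff^{d+1})$ is birational to $\Sym^n(\Aff^d)\times\Aff^n$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
\textit{Step 1. The case of smooth $X$.} Let $y$ and $S$ be as in Notation \ref{not:cycle}. Each $x_i$ determines a $K_i$-point of $X_{K_i}$. Local coordinates at this point define an \'etale map $U_i\to\Aff^{d_i}_{K_i}$ on an affine neighborhood $U_i$, sending the point to $0$. Put $U=\bigsqcup U_i$ and $T=\bigsqcup\Aff^{d_i}_{K_i}$. We have \'etale maps of $K$-varieties $X\leftarrow U\to T$. All three varieties contain $S$, and both maps restrict to the identity on $S$. The induced maps
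\[
\Sym^n(X)\longleftarrow\Sym^n(U)\longrightarrow\Sym^n(T)
\]
are \'etale at $y$. To see this, pass to $\overline K$ and lift $y$ to $\tilde y\in S^n(\overline K)$. The completed local rings of $X^n$, $U^n$ and $T^n$ at $\tilde y$ are identified, compatibly with the action of the stabilizer of $\tilde y$ in $S_n$. Their rings of invariants are the completed local rings of the three symmetric powers at $y$.

By (F1), it remains to show that the open subset $T^{(y)}\subset\Sym^n(T)$ is $\LL$-rational at $y$. We have
\[
T^{(y)}\cong\prod_i\Res_{K_i/K}\Sym^{m_i}(\Aff^{d_i}_{K_i}).
\]
Scalar multiplication on $T$ makes this a cone with vertex $y$, since over $\overline K$ it is the quotient of a vector space by a finite linear group. Weil restriction preserves open immersions and takes affine spaces to affine spaces, so this cone is rational by Lemma \ref{lem:Totaro}(b). Proposition \ref{prop:cone} now applies.

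\medskip

\textit{Step 2. The general case.} This step is not used in the later sections; it adapts \cite[Lemma 2.10]{Sh}. Let $f\colon X'\to X$ be a projective resolution. Composing a resolution of $\Sym^n(X')$ with $\Sym^n(f)$ gives a resolution of $\Sym^n(X)$. By Step 1 and (F2), it suffices to show that $\Sym^n(f)$ has $\LL$-rational fibers. Take $y$ and $S$ as in Notation \ref{not:cycle}, and put $E=f^{-1}(S)$. The fiber over $y$ is $E^{(y)}$, and by hypothesis $[E]\equiv[S]$ in $K_0(\cV_S)=\prod_iK_0(\cV_{K_i})$.

The product of varieties over $K$ and the addition of cycles on $S$ make
\[
B=\prod_{m\ge0}K_0(\cV_{\Sym^m(S)})/(\LL)
\]
a complete graded commutative ring. For a quasi-projective $S$-variety $W$, the element $\lambda(W)=([\Sym^m(W)])_{m\ge0}$ of $B$ has constant term $1$, so it is a unit. If $W'\subset W$ is closed, splitting a cycle into its parts on and off $W'$ gives $\lambda(W)=\lambda(W')\lambda(W\setminus W')$. By Lemma \ref{lem:Totaro}(a), $\lambda(W\times\Aff^1)=1$. Thus $\lambda$ defines a homomorphism from the additive group of $K_0(\cV_S)/(\LL)$ to $B^\times$, and so $\lambda(E)=\lambda(S)$. Restricting the components of degree $n$ to $y\in\Sym^n(S)$, we get $[E^{(y)}]\equiv1$.
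\end{proof}

\section{Irrationality theorem}\label{sec:irr}

From now on the ground field is $\CC$.

\subsection{Convergent sequences.}

If $G$ is a torsion-free abelian group, then $\ZZ[G]$ is a directed union of Laurent polynomial rings, and hence a domain. The cancellation argument below is the opening step in the proof of the rationality criterion of \cite[Section 2]{LL2}. For convergent sequences nothing more is needed.

\begin{lemma}\label{lem:criterion}
Let $G$ be a torsion-free Hausdorff topological abelian group, and let $(g_n)$ be a convergent sequence in $G$ which takes infinitely many values. Then $\sum[g_n]t^n$ is not rational over $\Frac\ZZ[G]$.
\end{lemma}

\begin{proof}
Otherwise there are $c_0,\dots,c_k\in\ZZ[G]$ with $c_0\ne0$ such that
\[
c_0[g_n]+c_1[g_{n-1}]+\dots+c_k[g_{n-k}]=0\qquad(n\gg0).
\]
Fix $a\in G$ in the support of $c_0$. The term $[ag_n]$ has to cancel, so $g_n/g_{n-i}=b/a$ for some $1\le i\le k$ and some $b$ in the support of $c_i$. There are only finitely many such elements $b/a$, while $g_n/g_{n-i}\to1$ for each $i$. Hence $b/a=1$ once $n$ is large. So every sufficiently late term of the sequence equals an earlier term, and the sequence takes only finitely many values.
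\end{proof}

\subsection{Motivic measures.}

Fix $r\ge1$. To a smooth connected projective variety $Y$ we attach the graded algebra $A_r(Y)$ with components
\[
A_r^j(Y)=H^0\bigl(Y,\Lambda^j((\Omega_Y^1)^{\oplus r})\bigr)
=\bigoplus_{j_1+\dots+j_r=j}H^0\bigl(Y,\Omega_Y^{j_1}\otimes\dots\otimes\Omega_Y^{j_r}\bigr).
\]
It equals $\CC$ in degree $0$ and $H^0(Y,\omega_Y^{\otimes r})$ in degree $r\dim Y$, and it vanishes in higher degrees. We regard the polynomial $P_r(Y)=\sum_j\dim A_r^j(Y)\,s^j$ as an element of the multiplicative group $G=1+s\ZZ[[s]]$. This group is torsion-free, and we give it the $s$-adic topology.

A rational map $Y'\dashrightarrow Y$ of smooth connected projective varieties is defined outside a subset of codimension at least two. It therefore induces a pullback $A_r(Y)\to A_r(Y')$, which is injective if the map is dominant. In particular, $P_r$ is a birational invariant. The K\"unneth formula gives
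\[
A_r(Y\times Y')=A_r(Y)\otimes A_r(Y'),
\]
and $A_r(\PP^1)=\CC$ because $\Omega^1_{\PP^1}=\cO(-2)$. By Theorem \ref{thm:LL}(b), we obtain a motivic measure
\[
\nu_r\colon K_0(\cV_\CC)\longrightarrow\Frac\ZZ[G],\qquad \nu_r([Y])=[P_r(Y)],\qquad \nu_r(\LL)=0 .
\]

\subsection{Irrationality result.}

Let $X$ be smooth, connected and projective, of dimension $d\ge2$. Choose projective resolutions $Y_n\to\Sym^n(X)$ which are isomorphisms over the locus of cycles consisting of $n$ distinct points. Let $q_n\colon X^n\dashrightarrow Y_n$ be the induced maps, and let $\pr_1,\dots,\pr_n\colon X^n\to X$ be the projections. Then $q_n^*$ embeds $A_r(Y_n)$ into the $S_n$-invariants of $A_r(X^n)=A_r(X)^{\otimes n}$, where $S_n$ permutes the factors with the usual signs.

The next lemma takes the place of the boundedness statement \cite[Proposition 7.5]{LL2}. It uses the standard stabilization map, which adds a base point.

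\begin{lemma}\label{lem:stable}
For every $r$, the sequence $P_r(Y_n)$ converges in $G$.
\end{lemma}

\begin{proof}
Fix $x\in X$. Appending $x$ to a tuple defines $\iota\colon X^n\to X^{n+1}$. Adding $x$ to a cycle of distinct points other than $x$ defines $\bar\iota\colon Y_n\dashrightarrow Y_{n+1}$, and we have $q_n^*\bar\iota^{\,*}=\iota^*q_{n+1}^*$.

Let $n\ge j$, and suppose that $\alpha\in A_r^j(Y_{n+1})$ satisfies $\bar\iota^{\,*}\alpha=0$. Split $q_{n+1}^*\alpha$ into its K\"unneth components, indexed by $(j_1,\dots,j_{n+1})$ with sum $j$. Since $\iota^*q_{n+1}^*\alpha=0$, the components with $j_{n+1}=0$ vanish. By symmetry, so do all components with some $j_l=0$. As $j<n+1$, there are no others, so $\alpha=0$.

Thus the nonnegative integers $\dim A_r^j(Y_n)$ are nonincreasing for $n\ge j$, and hence eventually constant.
\end{proof}

To produce elements of $A_r(Y_n)$ we use two classical facts. Part (a) below is the Reid--Tai computation \cite{Re,Ta}, applied to symmetric powers by Arapura and Archava \cite{AA}. Part (b) goes back to Freitag \cite{Fr}.

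\begin{lemma}\label{lem:descent}
Let $\theta$ be an $S_n$-invariant global section of either \textup{(a)} $\omega_{X^n}^{\otimes r}$ or \textup{(b)} $\Omega^p_{X^n}$. Then $\theta$ is the pullback under $q_n$ of a global section of $\omega_{Y_n}^{\otimes r}$ or $\Omega^p_{Y_n}$, respectively.
\end{lemma}

\begin{proof}
By invariance, $\theta$ descends to a rational section on $Y_n$. We must check that it is regular at a general point of each prime divisor $D\subset Y_n$.

Let $N$ be the normalization of $Y_n$ in the field $\CC(X^n)$. Then $N/S_n=Y_n$. Since $X^n$ is the normalization of $\Sym^n(X)$ in the same field, there is an equivariant morphism $\varphi\colon N\to X^n$. Take $z\in N$ over a general point of $D$. Near $z$, the map $N\to Y_n$ has the form $(u,v)\mapsto(u^e,v)$ in suitable analytic coordinates $u$ and $v=(v_2,\dots,v_{nd})$ centered at $z$. The stabilizer of $z$ is generated by a permutation $\sigma$ of order $e$, acting by $(u,v)\mapsto(\xi u,v)$ with $\xi$ a primitive $e$-th root of unity. The section $\varphi^*\theta$ is holomorphic and $\sigma$-invariant. If $e=1$ we are done, so let $e>1$.

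(a) Choose coordinates $w_1,\dots,w_{nd}$ centered at the fixed point $\varphi(z)$ of $\sigma$ such that $\sigma^*w_k=\xi^{a_k}w_k$ with $0\le a_k<e$. The permutation $\sigma$ has a cycle of length $\ell\ge2$. This cycle contributes $d$ copies of the regular representation of $\ZZ/\ell$ to the cotangent space at $\varphi(z)$. Hence each of the numbers $e/\ell,2e/\ell,\dots,(\ell-1)e/\ell$ occurs at least $d$ times among the $a_k$, and
\[
\sum_ka_k\ \ge\ \frac{de(\ell-1)}2\ \ge\ e .
\]
By equivariance, $\varphi^*w_k=u^{a_k}h_k$ with $h_k$ holomorphic, so
\[
\varphi^*dw_k=u^{a_k}\Bigl(dh_k+a_kh_k\frac{du}u\Bigr).
\]
The factor $du/u$ occurs at most once in each term of a wedge product. So $\varphi^*(dw_1\wedge\dots\wedge dw_{nd})$ is divisible by $u^{e-1}$, and therefore
\[
\varphi^*\theta=h\cdot\bigl(d(u^e)\wedge dv_2\wedge\dots\wedge dv_{nd}\bigr)^{\otimes r}
\]
with $h$ holomorphic. Being $\sigma$-invariant, $h$ is a holomorphic function of $(u^e,v)$, as required.

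(b) Expand $\varphi^*\theta$ in powers of $u$. By invariance, only terms $u^{ek}h(v)\,dv_I$ and $u^{ek}h(v)\,u^{e-1}du\wedge dv_J$ with $k\ge0$ can occur. Hence $\varphi^*\theta$ is a holomorphic form in the coordinates $(u^e,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a), choose a nonzero $\eta\in H^0(X,\omega_X^{\otimes r})$ with $r>0$. After squaring $\eta$, we may assume that $r$ is even. Then $\pr_1^*\eta\otimes\dots\otimes\pr_n^*\eta$ is a nonzero $S_n$-invariant section of $\omega_{X^n}^{\otimes r}$. In case (b), put $r=1$ and choose a nonzero $2i$-form $\eta$. Then $\pr_1^*\eta\wedge\dots\wedge\pr_n^*\eta$ is a nonzero $S_n$-invariant form. In both cases, Lemma \ref{lem:descent} gives
\[
\deg P_r(Y_n)\ge n .
\]
So the sequence $P_r(Y_n)$ takes infinitely many values, and it converges by Lemma \ref{lem:stable}. By the smooth case of Theorem \ref{thm:sym} and (F2), we have $[\Sym^n(X)]\equiv[Y_n]$. Hence
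\[
\nu_r(Z(X,t))=\sum_{n\ge0}[P_r(Y_n)]\,t^n ,
\]
and this series is not rational by Lemma \ref{lem:criterion}.
\end{proof}

\section{Some applications}\label{sec:app}

The same lemmas allow us to weaken both hypotheses of Theorem \ref{thm:main}. To our knowledge, part (b) below is new for odd $p$.

\begin{proposition}\label{prop:more}
Let $X$ be a smooth connected complex projective variety. The series $Z(X,t)$ fails to be pointwise rational in each of the following cases:
\begin{itemize}
\item[(a)] there is a dominant rational map from $X$ to a smooth projective variety $X'$ with $\dim X'\ge2$ and $\kappa(X')\ge0$;
\item[(b)] $H^0(X,\Omega_X^p)\ne0$ for some $p\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:irr}.

(a) The variety $Y_n$ dominates a projective resolution $Y_n'$ of $\Sym^n(X')$. For suitable $r$ we therefore have $\deg P_r(Y_n)\ge\deg P_r(Y_n')\ge n$ for all $n$, and we conclude as before.

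(b) We use all values of $r$ at once. The invariant $P=(P_r)_{r\ge1}$ takes values in $\prod_{r\ge1}G$ and defines a motivic measure by Theorem \ref{thm:LL}(b). By Lemma \ref{lem:stable}, the sequence $P(Y_n)$ converges in the product topology. By Lemma \ref{lem:criterion}, it suffices to show that it takes infinitely many values. Suppose not. Since $\deg P_r(Y)\le r\dim Y$ for every $Y$, there is then a constant $c$ with
\begin{equation}\label{eq:linear}
\deg P_r(Y_n)\le cr\qquad\text{for all $n$ and $r$}.
\end{equation}

Let $\eta$ be a nonzero $p$-form on $X$, and let $r\ge2$. For $1\le a<b\le r$, let $\delta_{ab}\colon\Omega^1\to(\Omega^1)^{\oplus r}$ be the diagonal embedding into the summands $a$ and $b$. The elements $(\Lambda^p\delta_{ab})(\eta)\in A_r^p(X)$ are linearly independent. Indeed, the one indexed by $(a,b)$ is the only one with a nonzero component of degree $1$ in the summand $a$ and degree $p-1$ in the summand $b$. List these elements as $\eta_1,\dots,\eta_n$, where $n=\binom r2$.

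By Lemma \ref{lem:descent}(b), the form $\sum_l\pr_l^*\eta$ descends to $Y_n$. Applying the maps $\Lambda^p\delta_{ab}$ on $Y_n$, we see that $\sum_l\pr_l^*\eta_k$ lies in $q_n^*A_r^p(Y_n)$ for each $k$. The product of these $n$ elements is nonzero, since its K\"unneth component in $A_r^p(X)^{\otimes n}$ is
\[
\sum_{\sigma\in S_n}\pm\,\eta_{\sigma(1)}\otimes\dots\otimes\eta_{\sigma(n)}\ne0 .
\]
Thus $\deg P_r(Y_n)\ge p\binom r2$, which contradicts \eqref{eq:linear} for large $r$.
\end{proof}

\end{document}
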